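# How many bits does the tensor renormalization group need for frustrated spin systems?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Of order $L^{d-1}/T$ in the standard basis, but only $\log_2N+O(1)$ if cancellations are avoided. We prove this for the $\pm J$ Edwards–Anderson model with $N=L^d$ spins, in every dimension $d\ge2$. Under random $b$-bit rounding errors, the standard contraction is accurate up to sizes of order $\xi=(bT)^{1/(d-1)}$. Beyond that it underestimates the free energy per spin by order $1/\xi$, and at low temperature it returns a negative partition function with probability tending to $1/2$. The same bit count is necessary in the worst case for actual floating-point arithmetic. Bond gauges and finite-range reformulations do not protect against normwise errors. A positive basis with stochastic truncation makes the precision independent of temperature.

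---

Spin glasses [1] equilibrate slowly at low temperature, which makes deterministic alternatives to Monte Carlo attractive. The tensor renormalization group (TRG) [2] and its higher-order version [3] write the partition function as a tensor network and contract it one length scale at a time.

Frustration can break these methods. Wang, Qin and Zhou [4] found negative partition functions for the two-dimensional Edwards–Anderson model and suggested that the sign can be ignored in large systems. Zhu and Katzgraber [5] found negative values on $4\times4$ lattices even without truncation, and showed numerically that multiple-precision arithmetic removes them. They concluded that the precision must grow with size and inverse temperature, but gave no rate. Related instabilities still limit tensor-network samplers [6,7].

Vanhecke *et al.* [8] restore convergence for translation-invariant frustrated models by reweighting overlapping clusters. General condition numbers of tensor networks are studied in Ref. [9], and the effect of signs on contraction in Ref. [10]. Tropical [11] and nonnegative [12] networks avoid cancellations. To our knowledge, the precision that a spin glass requires has not been determined. In this note we determine it up to constant factors, find the error made when it is not met, and show how to remove the requirement.

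*Model* — Let $\mathcal H=-\sum_{\langle ij\rangle}J_{ij}s_is_j$ on a periodic lattice with $N=L^d$ sites, where $d\ge2$ and $L\ge4$ is a power of two. The couplings are independent, equal to $+1$ with probability $p\in(0,1)$ and to $-1$ otherwise. A loop is *frustrated* if its couplings multiply to $-1$. A plaquette is frustrated with probability $\phi=[1-(2p-1)^4]/2$. We write $\beta=1/T$, $t=\tanh\beta$ and $f=-T\ln Z/N$.

*Algorithm* — As in Refs. [3,5], each bond weight is factorized as
$$
e^{\beta Jss'}=\sum_{x=0,1}W(s,x)\,W(Js',x),\qquad W(s,x)=\sqrt{\cosh\beta}\,(\sqrt t\,s)^x .
$$
Summing over each spin gives the site tensors. Blocks of sites are then merged in pairs, cycling through the axes, and each merge sums over all bonds joining the two parts. A block $B$ has a tensor $A_B(x)$ with one index for each of the $n_B$ bonds leaving it. The last block gives $Z$. We call this the *standard basis*.

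Let $Z_B$ be the partition function of the isolated block, and $s_x$ the product of the spins attached to the $|x|$ bonds with $x_e=1$. Then
$$
A_B(x)=\pm\, t^{|x|/2}\langle s_x\rangle_B\,A_B(0),\qquad A_B(0)=(\cosh\beta)^{n_B/2}Z_B. \tag{1}
$$
In particular, $A_B(x)=0$ for odd $|x|$.

Applying the orthogonal matrix $\tau^x/\sqrt2$, with $\tau=\pm1$, to every index turns $W$ into $\sqrt{(\cosh\beta)/2}\,(1+\sqrt t\,s\tau)>0$. We call this the *positive basis* and denote its tensors by $P_B$. Changing one index changes $P_B$ by a factor of at most
$$
\lambda=\frac{1+\sqrt t}{1-\sqrt t}\le2e^{2\beta}.
$$
The Euclidean norm is the same in both bases and is submultiplicative under contraction. With $\mu=\sqrt2\,\lambda$,
$$
\|A_B\|=\|P_B\|\le\mu^{n_B}\min P_B. \tag{2}
$$

Let $b$ be the number of significand bits and $u=2^{-b}$. Overflow and underflow are ignored. We use three models of arithmetic.

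- **(F) Floating point.** Site tensors and all operations are rounded to nearest. Sums are accumulated pairwise.
- **(E) Entrywise errors.** Each block tensor, once formed, is multiplied by $1+u\Xi_B$. The matrix $\Xi_B$ is diagonal, with independent entries uniform on $[-1,1]$.
- **(N) Normwise errors.** The same, with $\Xi_B$ uniform on the Frobenius unit ball of $2^{n_B}\times2^{n_B}$ matrices.

The $\Xi_B$ are independent of each other and of the couplings. Model (E) is a probabilistic rounding model of the usual kind [13]. Model (N) represents steps, such as a singular value decomposition, that are accurate only in norm. We write $\tilde Z$ for the output and $\tilde f=-T\ln|\tilde Z|/N$.

*Results* — We first treat contraction without truncation, the setting tested in Ref. [5]. Assume $T\le T_1=\phi/9$. For $p=1/2$ in model (E), $T_1$ may be any finite number. The positive constants $c,C$ depend only on $d,p,T_1$ and may change from line to line. Set
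$$
\xi=\max\{1,(bT)^{1/(d-1)}\},\qquad \nu=(L/\xi)^d .
$$

**Theorem 1.** *In the standard basis:*

*(i) If $L^{d-1}\le cbT$, then $|\tilde Z/Z-1|\le2^{-b/2}$ for every sample, in all three models.*

*(ii) In (E) and (N), let $b\ge C$ and $L\ge C\xi$. With probability at least $1-2e^{-c\nu}$ over couplings and errors,*
$$
c/\xi\le f-\tilde f\le C/\xi .
$$
*Moreover, $\Pr(\tilde Z<0)\ge e^{-C\nu}$.*

*(iii) In (E) and (N), for fixed $b$ and $T\le c$, $\Pr(\tilde Z<0)\to1/2$ as $L\to\infty$.*

In two dimensions the error thus falls only as $1/(bT)$, and discarding the sign of $\tilde Z$ does not remove it. The mechanism is that an error in $A_B(0)$ acts as if $B$ were cut off from its neighbors. For a cube of side $\ell$, this gains of order $\beta\ell^{d-1}$ in $\ln Z$ by relieving frustration, and costs $b\ln2$. The proof uses three lemmas.

**Lemma 1.** *There is a constant $c_1\in(0,1]$ such that, if $\ell^{d-1}\le c_1bT$, the computed tensor of each cube of side $\ell$, expressed in the positive basis, has entrywise relative error at most $u^{1/2}$.*

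*Proof.* Let $\epsilon_B$ be this error for a block $B$. For a site, Eq. (2) gives $\epsilon_B\le u\mu^{2d}$.

Suppose $B$ is formed from $B'$ and $B''$ by summing over $k$ bonds. In all three models, the new error has norm at most $2^{k+1}u\|\tilde A_{B'}\|\|\tilde A_{B''}\|$, where tildes denote computed tensors. In (F) this holds because each product undergoes at most $k+1$ roundings. Since $P_B\ge2^k\min P_{B'}\min P_{B''}$, Eq. (2) gives
$$
1+\epsilon_B\le(1+\epsilon_{B'})(1+\epsilon_{B''})\,(1+2u\mu^{n_{B'}+n_{B''}}).
$$
The cube contains fewer than $2\ell^d$ blocks, each with $n_B\le2d\ell^{d-1}$. Since $\beta\ge1/T_1$, its error satisfies
$$
\ln(1+\epsilon)\le4\ell^du\,\mu^{4d\ell^{d-1}}\le\tfrac12u\,e^{C\beta\ell^{d-1}}.
$$
For small $c_1$ this is at most $u^{1/2}/2$. ∎

Taking $\ell=L$ proves part (i).

Next, divide the lattice into cubes of side $\ell$, a power of two with $2\le\ell\le L/2$. Let $\Gamma$ be the set of $dN/\ell$ bonds between cubes, and let $Z_\Gamma=\prod_BA_B(0)$ be the product over cubes. Put $\rho=1$ for (E) and $\rho=1/4$ for (N).

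**Lemma 2.** *There is a constant $\sigma>0$ such that $\rho^{|\Gamma|}Z_\Gamma\ge e^{\sigma\beta|\Gamma|}Z$ with probability at least $1-\exp(-\sigma^2dN/8\ell^2)$.*

*Proof.* Let $G=\ln(Z_\Gamma/Z)$. By Eq. (1), $Z_\Gamma$ is the partition function with each bond weight on $\Gamma$ replaced by $\cosh\beta\ge e^\beta/2$. If $U$ counts the unsatisfied bonds in $\Gamma$, Jensen's inequality gives
$$
G\ge\ln\langle e^{2\beta U}\rangle-|\Gamma|\ln2\ge2\beta\langle U\rangle-|\Gamma|\ln2 .
$$
Every frustrated plaquette contains an unsatisfied bond, and all bonds are statistically equivalent. Hence $\mathbb E\langle U\rangle\ge\phi|\Gamma|/4$. For $T\le\phi/9$,
$$
\mathbb EG+|\Gamma|\ln\rho\ge(\beta\phi/2-3\ln2)|\Gamma|\ge\beta\phi|\Gamma|/4 .
$$

For $p=1/2$ and arbitrary $T$, restore the bonds of $\Gamma$ one at a time. Restoring $e$ multiplies the partition function by $1+tJ_em_e$, where $m_e$ is the correlation of its end spins just before. As $m_e$ is independent of $J_e$,
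$$
\mathbb EG=-\tfrac12\sum_e\mathbb E\ln(1-t^2m_e^2)\ge\tfrac12t^2\sum_e\mathbb E\,m_e^2 .
$$
Group $\Gamma$ into pairs that form opposite sides of a plaquette whose other two bonds lie inside cubes. For the later bond $e=ij$ of a pair, the remaining three bonds $e_1,e_2,e_3$ of the plaquette are already present. Therefore
$$
m_e=\frac{\langle s_is_jw\rangle_0}{\langle w\rangle_0},\qquad w=\prod_{a=1}^3(1+tJ_{e_a}s_{e_a})\le8 .
$$
Here $s_{e_a}$ is the product of the end spins of $e_a$, and $\langle\cdot\rangle_0$ omits these three bonds. The coefficient of $J_{e_1}J_{e_2}J_{e_3}$ in the numerator is $t^3$. Orthogonality gives $\mathbb E\,m_e^2\ge t^6/64$, so $\mathbb EG\ge t^8|\Gamma|/256$.

Throughout the stated temperature range we thus have $\mathbb EG+|\Gamma|\ln\rho\ge2\sigma\beta|\Gamma|$ for some constant $\sigma>0$. Flipping one of the $dN$ couplings changes $G$ by at most $4\beta$. The bounded-differences inequality [14] gives $\Pr(G\le\mathbb EG-y)\le\exp(-y^2/8\beta^2dN)$. Take $y=\sigma\beta|\Gamma|$. ∎

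*Proof of Theorem 1(ii).* Let $\ell_0$ be the largest power of two with $\ell_0^{d-1}\le c_1bT$. Condition on the errors in the cubes of side $\ell_0$ and in their sub-blocks. If no such power exists, put $\ell_0=1$ and condition on nothing. In both cases $c\xi\le\ell_0\le\xi$.

Call the remaining blocks *active*. Their number is $M\le2N/\ell_0^d\le C\nu$. Hats denote quantities computed with the active errors set to zero. By Lemma 1, $\hat P_B$ is within a factor $2$ of $P_B$ for each $\ell_0$-cube. By positivity, $\hat P_B$ and $\hat A_B(0)$ are then within a factor $2^{|B|/\ell_0^d}$ of their exact values for every larger block.

*Upper bound.* We have $\|\Xi_B\|\le1$. Taking products over the $\ell_0$-cubes and using Eq. (2),
$$
|\tilde Z|\le2^M\prod_B\|\hat P_B\|\le e^{C\nu}\mu^{2dN/\ell_0}\prod_B\min P_B\le e^{C\beta N/\xi}Z .
$$
This gives $f-\tilde f\le C/\xi$.

*Second moment.* Put $a=\max\{2,2/\sigma\}$ and choose a power of two $\ell_1\in[a\xi,2a\xi)$. Fix couplings for which Lemma 2 holds with $\ell=\ell_1$. These have probability at least $1-e^{-c\nu}$.

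Let $Q$ be the mean of $\tilde Z^2$ over the active errors. The output is affine in each $\Xi_B$. Expand it according to the set of blocks that contribute a factor $u\Xi_B$. Different sets give orthogonal terms, so $Q$ is at least the mean square of the term belonging to the set of all $\ell_1$-cubes.

The vectors $\Xi_B\hat A_B$ are independent and centered, with uncorrelated components. The $x=0$ component has variance $\hat A_B(0)^2/3$ in (E) and $\|\hat A_B\|^2/(4^{n_B}+2)$ in (N). Both are at least $\rho^{n_B}\hat A_B(0)^2/3$. Keeping only $x=0$ and using $\sum_Bn_B=2|\Gamma|$, we get
$$
\sqrt Q\ge(u/2)^{N/\ell_1^d}\rho^{|\Gamma|}\prod_B\hat A_B(0)\ge e^{-C\nu}(u/2)^{N/\ell_1^d}\rho^{|\Gamma|}Z_\Gamma . \tag{3}
$$
Since $\ell_1^{d-1}\ge abT$ and $d\ge2$, Lemma 2 gives
$$
\ln\frac{\sqrt Q}{Z}\ge\frac{\sigma\beta dN}{\ell_1}-\frac{2bN}{\ell_1^d}-C\nu\ge\frac{\sigma\beta N}{\ell_1}-C\nu . \tag{4}
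$$
Also $\beta N/\xi\ge b\nu$. For large $b$, terms of order $\nu$ are therefore small compared with $\sigma\beta N/\ell_1$.

*From the second moment to typical values.* We use the Carbery–Wright inequality [15] in the following form. If $\Pi$ is a nonnegative, nonzero polynomial of degree at most two in a point drawn uniformly from a convex body, then $\Pr(\Pi\le\alpha\,\mathbb E\Pi)\le C_0\sqrt\alpha$. The constant $C_0$ is absolute, and in particular independent of dimension. Integration gives $\mathbb E\,\Pi^{-1/4}\le K(\mathbb E\Pi)^{-1/4}$ with $K=1+C_0$.

Reveal the active errors one block at a time. Given its predecessors, $\mathbb E[\tilde Z^2\mid\Xi_1,\dots,\Xi_j]$ is such a polynomial in $\Xi_j$. Applying the inequality $M$ times gives
$$
\mathbb E|\tilde Z|^{-1/2}\le K^MQ^{-1/4}. \tag{5}
$$
By Markov's inequality, $|\tilde Z|\ge e^{-2\nu}K^{-2M}\sqrt Q$ with probability at least $1-e^{-\nu}$. Together with Eq. (4), this proves $f-\tilde f\ge c/\xi$.

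*Negative values.* Equation (5) and Jensen's inequality give $\mathbb E|\tilde Z|\ge K^{-2M}\sqrt Q$. By Eq. (4), $\mathbb E\tilde Z=\hat Z\le e^{C\nu}Z$ is at most half of this lower bound. The negative part of $\tilde Z$ therefore has mean at least $K^{-2M}\sqrt Q/4$. By Cauchy–Schwarz, the conditional probability of $\tilde Z<0$ is at least $K^{-4M}/16$. Averaging over the couplings completes the proof. ∎

The proof remains valid if all blocks larger than the $\ell_1$-cubes are contracted exactly. Greater accuracy in later steps therefore cannot repair the error.

For the next lemma, a superscript $+$ means that all couplings inside the block are set to $+1$.

**Lemma 3.** *(a) If $B$ contains $m$ bond-disjoint frustrated loops of length at most $\Lambda$, then $Z_B\le(2\Lambda e^{-2\beta})^mZ_B^+$.*

*(b) If $n_B>0$ and $|x|$ is even, then $|A_B^+(x)|\ge t^{3n_B}A_B^+(0)$.*

*Proof.* (a) By the Fortuin–Kasteleyn expansion [16], $Z_B/Z_B^+$ is the probability, in the random-cluster measure of the ferromagnet, that no frustrated loop is fully open. Given all other bonds, a bond is closed with probability at most $1-t\le2e^{-2\beta}$. Apply a union bound to each loop in turn.

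(b) The boundary spins of $B$ lie on a tree in $B$ with at most $2n_B$ bonds. Some subset $Y$ of this tree has odd degree exactly at the spins occurring an odd number of times in $s_x$. In the high-temperature expansion, taking the symmetric difference with $Y$ maps the graphs for $Z_B^+$ bijectively to those for $Z_B^+\langle s_x\rangle^+_B$. Each weight is multiplied by at least $t^{|Y|}$. Hence $\langle s_x\rangle^+_B\ge t^{2n_B}$, and Eq. (1) gives the claim. ∎

*Proof of Theorem 1(iii).* Let $B$ consist of two cubes $B',B''$ of side $\ell$, joined by $k=\ell^{d-1}\ge2b+2$ bonds. With positive probability, the couplings within both cubes are $+1$ and the joining couplings alternate in sign along one axis. There are then $k/2$ disjoint frustrated plaquettes.

Let $\Sigma$ be the diagonal matrix on the indices of $B'$ with entries $\prod_eJ_e^{x_e}$, the product running over joining bonds. Set $\Xi_{B'}=\pm2^{-dk}\Sigma$ and set the errors in all other proper sub-blocks of $B$ to zero. Both choices lie in the support of either error model. Before its own rounding, the tensor of $B$ is then
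$$
A_B\pm y,\qquad y=u\,2^{-dk}A_B^+ .
$$
By Eq. (1), Lemma 3 and $n_B\le4dk$, for $T\le c$ and even $|x|$,
$$
|A_B(x)|\le\big(\sqrt8\,e^{-\beta}t^{-12d}\big)^k|A_B^+(x)|\le2^{-k}u^{-1}|y(x)|\le\tfrac u4|y(x)| .
$$
Thus $\pm y$ is an interior point of the set of possible roundings of $A_B\pm y$. In (E), "interior" refers to the subspace supported on even $|x|$. By continuity, this persists when the errors in the sub-blocks are varied slightly.

The law of $\tilde A_B$ therefore has a component with positive density near both $y$ and $-y$. So it is a mixture in which a law symmetric under $\tilde A_B\to-\tilde A_B$ has some weight $q>0$, independent of $L$.

Given the couplings between them, the $N/2\ell^d$ blocks of this shape have independent tensors, and $\tilde Z$ is linear in each. If any one is drawn from its symmetric component, $\tilde Z$ is symmetric. Finally, $\tilde Z$ is a nonzero polynomial in the errors, so it is almost surely nonzero. Hence $|\Pr(\tilde Z<0)-\frac12|\le(1-q)^{N/2\ell^d}$. ∎

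The worst-case requirement needs no assumption that errors are random.

**Theorem 2.** *Let $T\le1/5$. There is a sample for which (F) in the standard basis returns $\tilde Z\le0$ or $\tilde Z>2Z$ whenever*
$$
\log_2[2(d+2)N]\le b\le L^{d-1}/(2T).
$$

*Proof.* The last merge joins two halves $B',B''$ through $n=2L^{d-1}$ bonds. Make both halves ferromagnetic, and let the joining couplings alternate in sign along one axis. Lemma 3(a) gives $Z\le(8e^{-2\beta})^{n/2}Z^+$. Equation (1) gives $A_{B'}(0)A_{B''}(0)\ge2^{-n}Z^+$.

Within each half, all terms of any sum have the same sign. Each term undergoes at most $(d+2)N$ roundings: one per site, one per merge and one per summed bond. The computed entries thus have at least half their exact moduli.

A $b$-bit number of modulus at least $y$ is an integer multiple of the smallest power of two exceeding $2^{-b}y$. By Lemma 3(b), all products in the last merge are therefore multiples of a single power of two $\delta$, with
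$$
\delta>2^{-2b-2}t^{6n}A_{B'}(0)A_{B''}(0)\ge2^{-2b-2}\Big(\frac{t^6e^\beta}{\sqrt{32}}\Big)^nZ\ge2Z .
$$
The last step uses $t^6e^{\beta/2}/\sqrt{32}\ge2$, $2b\le\beta n/2$ and $n\ge8$. Addition and rounding preserve multiples of $\delta$. Hence $\tilde Z\le0$ or $\tilde Z\ge\delta$. ∎

One might hope that a better choice of tensors protects against normwise errors. A *bond gauge* applies an invertible matrix $g_e$ at one end of each bond and $g_e^{-\mathsf T}$ at the other.

A representation $Z=\langle A',A''\rangle$ has *range $r$* if each vector depends only on couplings within distance $r$ of its half of the lattice. Its dimension is unrestricted. This includes the overlapping clusters of Ref. [8] when their size is bounded and their weights are chosen locally. Put $\kappa=\|A'\|\|A''\|/Z$. For any $u>1/\kappa$, a perturbation of $A'$ of relative norm $u$ can make the result negative.

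**Theorem 3.** *(a) Use model (N) in any bond gauge, which may depend on the whole sample. Under the hypotheses of Theorem 1(ii), and with the same probability, $f-\tilde f\ge c/\xi-CT$. The term $CT$ can be dropped if all blocks smaller than the $\ell_1$-cubes are contracted exactly.*

*(b) Let $w$ be the least power of two with $w\ge8r+12$. If $L\ge2w$ and $\beta\ge2\ln(8w)$, every representation of range $r$ has $\kappa\ge\exp(L^{d-1}/2T)$ for some sample.*

*Proof.* (a) We use a symmetrization in the spirit of the minimal canonical form [17]. In the new gauge, the squared norm is $A_B^{\mathsf T}(\bigotimes_eX_e^{\pm1})A_B$, where $X_e=g_e^{\mathsf T}g_e$ and the two ends of a bond have opposite exponents.

Let $z=\mathrm{diag}(1,-1)$. Odd entries of $A_B$ vanish, so replacing every $X_e$ by $zX_ez$ leaves this norm unchanged. The matrix geometric mean $\#$ is symmetric and is bounded above by the arithmetic mean. It commutes with inverses, tensor products and orthogonal conjugation [18]. Thus $\Delta_e=X_e\#zX_ez$ commutes with $z$ and is diagonal, and the squared norm is at least
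$$
A_B^{\mathsf T}\Big(\bigotimes_e\Delta_e^{\pm1}\Big)A_B\ge A_B(0)^2\prod_e(\Delta_e)_{00}^{\pm1}.
$$
The factors $(\Delta_e)_{00}$ cancel in the product over cubes. The product of the norms is therefore at least $Z_\Gamma$ in every gauge.

Now declare every block that carries an error to be active. Equations (3)–(5) still hold. We have $M\le2N$ in general, and $M\le C\nu$ if the smaller blocks are exact. This gives both claims.

(b) Put $n=L^{d-1}$ and $h=r+1$, and let the halves meet between layers $-1$ and $0$ of the first axis. Divide the second axis into stripes of width $w$. Start from the ferromagnet and consider two operations. The first reverses the couplings between layers $h$ and $h+1$ in every odd stripe. The second does the same between layers $-h-1$ and $-h$. Each operation affects only one of $A',A''$. Label the four resulting samples $00,10,01,11$.

In sample $11$, flip the spins in the odd stripes of layers $-h,\dots,h$. Only $(2h+1)n/w\le n/4$ negative couplings remain, so $Z_{11}\ge e^{-\beta n/2}Z_{00}$.

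In samples $10$ and $01$, consider each plane spanned by the first two axes. Every end of a reversed segment is surrounded by $w/2$ concentric frustrated squares of length at most $4w$. These $n/2$ loops are disjoint. Lemma 3(a) gives $Z_{10},Z_{01}\le(8we^{-2\beta})^{n/2}Z_{00}$.

Regrouping the four norms and applying Cauchy–Schwarz,
$$
\kappa_{10}\kappa_{01}\ge\frac{Z_{11}Z_{00}}{Z_{10}Z_{01}}\ge\Big(\frac{e^{3\beta/2}}{8w}\Big)^n\ge e^{\beta n}.\qquad∎
$$

The remedy is to keep errors entrywise and all terms positive, including during truncation. Build the site tensors directly in the positive basis. After each round of merges, fuse the parallel indices on each face of a block into one leg, as in Ref. [3], and orient each leg along its axis.

If a leg has dimension $m>D$, insert a product $RS$ of an $m\times D$ and a $D\times m$ matrix, both nonnegative with unit row sums. Absorb $R$ into the tensor at the tail and $S$ into the tensor at the head. For example, $R$ can assign each state to one of $D$ classes while $S$ averages within each class. The matrices may be chosen adaptively by any rule.

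**Theorem 4.** *In the positive basis with arithmetic (F), the following hold for every sample and every $T>0$.*

*(a) Without truncation, $|\ln(\tilde Z/Z)|\le2(d+2)N2^{-b}$.*

*(b) With stochastic truncation at any cut-off $D\ge2$, we have $\tilde Z>0$ and*
$$
|\tilde f-f|\le\frac{4d^2(2+T)}{(\log_2D)^{1/(d-1)}}+26d^2\,T\,2^{-b}.
$$

*Proof.* (a) This is the standard argument for computations without subtraction [19]. Every term is positive and undergoes at most $(d+2)N$ roundings. Each changes its logarithm by at most $2u$.

(b) Fix the matrices that were chosen, and first use exact arithmetic. If a leg represents $k$ bonds, changing its index changes the tensor at its head by a factor of at most $\lambda^k$. This is true initially. It is preserved by fusion, by nonnegative contraction of other legs, and by the convex combinations formed by $S$.

Inserting $RS$ replaces each entry of the head tensor by a convex combination over this index. It therefore changes the logarithm of the network's value by at most $k\ln\lambda$.

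Let $\ell_*$ be the largest power of two with $\ell_*^{d-1}\le\log_2D$. No truncation occurs until the blocks are larger than cubes of side $\ell_*$. Passing from side $\ell$ to $2\ell$ takes $d$ rounds, each truncating legs that represent at most $dN/\ell$ bonds. The sum of $k$ over all truncations is thus at most $2d^2N/\ell_*$. Since $\ell_*>\frac12(\log_2D)^{1/(d-1)}$ and $T\ln\lambda\le2+T$, this gives the first term.

Storing and absorbing $R$ and $S$ adds at most $2(k+2)\le6k$ roundings per term. The total is at most $(d+2)N+12d^2N\le13d^2N$, which gives the second term. ∎

Thus $b=\log_2(N/\varepsilon)+O(1)$ bits give relative error $\varepsilon$ in $Z$ at every temperature. Under worst-case errors this is optimal up to the additive constant, since multiplying every site tensor by $1+u$ multiplies $Z$ by $(1+u)^N$. The proof of Theorem 4 also applies with arbitrary fields and couplings $|J_{ij}|\le1$.

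*Summary* — The precision requirement observed in Ref. [5] is of order $L^{d-1}/T$ bits. With fewer bits, random rounding errors effectively cut the lattice into pieces of size $\xi$ and lower the free energy per spin by order $1/\xi$. Positive tensors with stochastic truncation need only $\log_2(T/\varepsilon)+O(1)$ bits to keep the rounding error in $f$ below $\varepsilon$, for any system size. The overhead is therefore a property of the implementation, and frustration does not force it.

The lower bounds for typical samples use the random error models (E) and (N); for actual floating-point arithmetic, ours is a worst-case bound. We do not analyze singular-value truncation at small $D$. The rate in $D$ in Theorem 4 is that of block decomposition [20], and we claim no improvement of it. For planar lattices in zero field, multiple-precision Pfaffian methods [21] remain faster than untruncated contraction.
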